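\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\opp}{\operatorname{opp}}

\title{Stability under Individual and Group Strategy-Proofness:\\ A Worst-Case Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching rule that neither side of the market can manipulate must sometimes leave blocking pairs. How many? Kuwahara and Sugano (2026) give the exact answer for deterministic rules that resist manipulation by coalitions. With $n$ agents on each side, the worst case is about $n^2/2$, and about $n^2$ if individual rationality is required. They leave open whether, without individual rationality, a rule that only resists individual manipulation can do better.

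We show that it can, by a constant factor. We construct a deterministic, strategy-proof, and individually rational rule that leaves at most $(1/4+o(1))n^2$ blocking pairs at every preference profile. Dropping the coalition requirement thus removes, asymptotically, at least half of the worst-case instability, and at least three quarters of it under individual rationality. The rule comes from a general theorem: the effect of splitting a large market into small submarkets at random can be reproduced without randomness, and without letting any agent choose their own submarket.
\end{abstract}

\section{Introduction}

Centralized procedures match doctors with hospitals, workers with firms, and students with schools. In many of these markets both sides have private preferences, and the designer has to rely on what the participants report. We study the one-to-one version of this problem, with $n$ men, $n$ women, and unrestricted strict preferences.

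Two goals guide the design. The first is \emph{stability} \citep{gs}, which rules out \emph{blocking pairs}: a man and a woman who prefer each other to their assignments. The second is \emph{strategy-proofness}, which requires that no agent ever gain by misreporting. No rule achieves both \citep{roth}. A designer who insists on truthful reporting must accept some blocking pairs, and would like to have as few as possible.

How few can be guaranteed? If the men choose their partners one after another, as in \emph{serial dictatorship}, the worst case is $\binom n2$. \citet{ks} prove that this is asymptotically optimal among deterministic rules that are \emph{weakly group strategy-proof}. If the rule must also be \emph{individually rational}, so that nobody receives an unacceptable partner, they prove that almost all of the $n^2$ pairs block at some profile. They then ask how much of this instability is due to the coalition requirement. With individual rationality, they show that individual strategy-proofness can save one blocking pair. Without it, they leave open whether anything can be saved.

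\subsection{Overview of our results}

Our first result (Theorem \ref{thm:main}) is a deterministic, strategy-proof, and individually rational rule with at most $(1/4+o(1))n^2$ blocking pairs at every profile. It follows (Corollary \ref{cor:sep}) that the coalition requirement matters with or without individual rationality, and that it changes the leading term in both cases. The table compares the worst-case guarantees of deterministic rules.

\begin{center}
\begin{tabular}{l|c|c}
\hline
 & Without individual & With individual\\
 & rationality & rationality\\
\hline\hline
Weakly group strategy-proof, exact minimum & $\lfloor (n-1)^2/2\rfloor$ & $(n-1)^2$\\
Strategy-proof, bound in \citet{ks} & $\lfloor (n-1)^2/2\rfloor$ & $(n-1)^2-1$\\
Strategy-proof, this paper & $(1/4+o(1))n^2$ & $(1/4+o(1))n^2$\\
\hline
\end{tabular}
\end{center}

Our second result (Theorem \ref{thm:derand}) is more general. Take any strategy-proof and individually rational rule for a market of fixed size. In a large market, one could draw submarkets of that size at random and apply the rule in each of them. We show that a deterministic strategy-proof rule does as well as this lottery, up to $o(n^2)$ blocking pairs, at every profile. Theorem \ref{thm:main} is the case in which each submarket is arranged along a path.

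We do not determine the minimum under individual strategy-proofness. In particular, the further question of \citet{ks}, whether this minimum grows quadratically, remains open.

\subsection{Related literature}

One response to Roth's impossibility theorem is to restrict preferences \citep{ab}. Another is to keep stability and show that few agents can manipulate in large random markets \citep{im,kp}. We keep the full domain and exact incentives, and we relax stability. Counting blocking pairs as a measure of instability follows \citet{abm} and \citet{eh}.

The closest paper is \citet{ks}, whose model and minimax criterion we adopt. Their individually rational rules select the stable matching on a fixed tree of admissible pairs, a construction that specializes \citet{papai}; see also \citet{aasy} for proposal passing on trees. Our path rule is an instance of it. To save one blocking pair, Kuwahara and Sugano let the reports in one part of the market select the tree used in another part. We also let agents determine the submarkets of others.

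Replacing a coin toss by the reports of other agents is the hat-guessing method that \citet{aggarwal} and \citet{bnw} use to derandomize digital-goods auctions. Lemma \ref{lem:binary} is a statement of that kind, and we claim no novelty for it. In those auctions, the price offered to one bidder does not restrict the prices offered to the others. In a matching market, submarkets must be disjoint and almost every pair must be able to meet, so each agent's influence has to be confined. For this we need a hat-guessing lemma in which the number of players is only polylogarithmic in the number of options (Lemma \ref{lem:hat}). Its proof uses strict convexity in the spirit of \citet{behrend}. We also use a family of qualitatively independent partitions, a classical object \citep[see][]{gkv}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} sets up the model, and Section \ref{sec:path} describes the path rule. Section \ref{sec:results} states the upper bound and the separation. Section \ref{sec:general} gives the general theorem and derives the upper bound from it. The remaining proofs are in the appendices.

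\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions and notations}

We write $[r]=\{1,\dots,r\}$, and $\Z_s$ for the integers modulo $s$. The indicator of a statement is $\one[\cdot]$. All means over finite sets are uniform. Given a strict ranking of a set $S$, an \emph{initial segment} of $S$ consists of its $j$ highest-ranked members, for some $j\ge0$.

\subsection{Model}

The set of agents is $A=M\cup W$, where $M$ consists of $n$ men and $W$ of $n$ women. The side opposite to agent $a$ is $\opp(a)$. A \textbf{\emph{preference}} $P_a$ is a strict ranking of $\opp(a)\cup\{a\}$, where $a$ stands for remaining unmatched. An agent $x$ is \emph{acceptable} to $a$ if $x\mathrel{P_a}a$. A \textbf{\emph{profile}} is a list $P=(P_a)_{a\in A}$, and all profiles are admissible. The \emph{complete-acceptance domain} consists of the profiles at which everybody finds the whole opposite side acceptable.

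\subsection{Matching rules and their instability}

A \textbf{\emph{matching}} is a map $\mu:A\to A$ with $\mu(a)\in\opp(a)\cup\{a\}$ and $\mu(\mu(a))=a$ for all $a$. A \textbf{\emph{rule}} $\varphi$ selects one matching $\varphi(P)$ at each profile $P$, and $\varphi_a(P)$ is the assignment of $a$. Rules are thus deterministic. As in \citet{ks}, they may leave agents unmatched.

\begin{definition}[Instability]
A pair $(m,w)\in M\times W$ \textbf{\emph{blocks}} $\mu$ at $P$ if $w\mathrel{P_m}\mu(m)$ and $m\mathrel{P_w}\mu(w)$. The number of such pairs is $\beta(P,\mu)$. The \textbf{\emph{worst-case count}} of a rule $\varphi$ is $\max_P\beta(P,\varphi(P))$.
\end{definition}

\subsection{Incentive properties of matching rules}

\begin{definition}[Incentive properties]
A rule $\varphi$ is
\begin{enumerate}[(i)]
\item \textbf{\emph{individually rational}} if it never gives an agent an unacceptable partner;
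\item \textbf{\emph{strategy-proof}} if there are no $P$, $a$, and $P'_a$ with $\varphi_a(P'_a,P_{-a})\mathrel{P_a}\varphi_a(P)$;
\item \textbf{\emph{weakly group strategy-proof}} if there are no $P$, nonempty $S\subseteq A$, and $P'_S$ with $\varphi_a(P'_S,P_{-S})\mathrel{P_a}\varphi_a(P)$ for all $a\in S$.
\end{enumerate}
\end{definition}

We use the following result only for comparison.

\begin{remark}[\citealp{ks}, Theorems 1 and 3]\label{rem:ks}
The smallest worst-case count of a weakly group strategy-proof rule is $\lfloor(n-1)^2/2\rfloor$, both on the full domain and on the complete-acceptance domain. Among rules on the full domain that are also individually rational, it is $(n-1)^2$.
\end{remark}

\section{The path rule: A building block}\label{sec:path}

Let $r$ be even. Consider a market with agents $1,\dots,r$, where the odd agents are men and the even agents are women. The \emph{neighbors} of $t$ are $t-1$ and $t+1$, when they exist.

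We define availability recursively from the two ends. Agent $t$ is \emph{available} to $t+1$ if $t+1$ is acceptable to $t$, unless $t-1$ is available to $t$ and $t$ prefers $t-1$ to $t+1$. Availability of $t$ to $t-1$ is defined symmetrically. Under the \textbf{\emph{path rule}}, each agent picks their favorite among their available neighbors and remaining unmatched.

\begin{remark}\label{rem:path}
The picks form a matching. Indeed, suppose $t$ picks $t+1$. Then $t+1$ is acceptable to $t$ and is not beaten by an available $t-1$, so $t$ is available to $t+1$. Since $t+1$ is available to $t$, agent $t+1$ finds $t$ acceptable and has no better available neighbor. Hence $t+1$ picks $t$. The rule is individually rational by definition. It is strategy-proof because the availability of a neighbor of $t$ depends only on the reports on that neighbor's side of $t$.
\end{remark}

Paths that are fixed in advance give a poor guarantee.

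\begin{example}[Fixed paths]\label{ex:fixed}
Partition the market into fixed paths. Let each agent find their neighbors unacceptable and everybody else on the opposite side acceptable. Then nobody is matched, and at least $n^2-2n$ pairs block.\hfill$\Diamond$
\end{example}

The paths must therefore depend on the reports. The difficulty is that an agent who can affect their own path may be able to manipulate.

\section{Results: An upper bound and a separation}\label{sec:results}

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $n$, there is a strategy-proof and individually rational rule $\varphi$ such that
\[
\beta(P,\varphi(P))\le\Big(\frac14+\eps\Big)n^2\qquad\text{for every profile }P.
\]
\end{theorem}

We derive Theorem \ref{thm:main} from a more general result in Section \ref{sec:general}.

The rule remains strategy-proof, with the same guarantee, when it is restricted to the complete-acceptance domain. Together with Remark \ref{rem:ks}, this gives the following answer to the question of \citet{ks} on the role of coalitions.

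\begin{corollary}\label{cor:sep}
Divide the smallest worst-case count of a strategy-proof rule by that of a weakly group strategy-proof rule. As $n\to\infty$, this ratio is
\begin{enumerate}[(a)]
\item at most $1/2+o(1)$, both on the full domain and on the complete-acceptance domain;
\item at most $1/4+o(1)$ on the full domain, if both rules must be individually rational.
\end{enumerate}
\end{corollary}

In particular, serial dictatorship is not asymptotically optimal among strategy-proof rules. Moreover, our rule respects individual rationality and yet has a smaller worst-case count than any weakly group strategy-proof rule that ignores it.

\section{Generalization: Arbitrary block rules}\label{sec:general}

\subsection{Block rules and their benchmark}

Fix an even $r$. A \textbf{\emph{block rule}} $\psi$ of size $r$ is a rule for the market $1,\dots,r$ of Section \ref{sec:path}. In the large market, a \textbf{\emph{block}} is a tuple $\ba=(a_1,\dots,a_r)$ with men in the odd positions and women in the even positions. If its members are distinct, we apply $\psi$ to it, using their preferences over one another and over remaining unmatched. If a member is repeated, we declare all members unmatched.

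Given a profile $P$, a block $\ba$, a position $t$, and any $x\in\opp(a_t)$, let
\[
e_t(\ba,x)=\one[\,a_t\text{ prefers }x\text{ to the assignment of }a_t\text{ in }\ba\,].
\]
The agent $x$ need not belong to $\ba$, and $e_t(\ba,x)$ depends only on the reports of the members of $\ba$.

\begin{definition}[Benchmark]
For $a\in A$ and $x\in\opp(a)$, let $p(a,x)$ be the mean of $e_t(\ba,x)$ over all positions $t$ of $a$'s side and all blocks $\ba$ with $a_t=a$. The \textbf{\emph{benchmark}} of $\psi$ at $P$ is
\[
\beta_\psi(P)=\sum_{m\in M}\sum_{w\in W}p(m,w)\,p(w,m).
\]
\end{definition}

Each term is the probability that $m$ and $w$ block when they are placed in two independent random blocks.

\subsection{Generalized results}

\begin{theorem}\label{thm:derand}
Let $\psi$ be a strategy-proof and individually rational block rule. For every $\eps>0$ and all sufficiently large $n$, there is a strategy-proof and individually rational rule $\varphi$ such that
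\[
\beta(P,\varphi(P))\le\beta_\psi(P)+\eps n^2\qquad\text{for every profile }P.
\]
\end{theorem}

Appendix \ref{app:derand} contains the proof, which runs as follows. We divide each side into \emph{classes}, and each class into \emph{groups}. The blocks are then formed in three steps. First, we decide which groups may meet, leaving each group in contact with a vanishing share of the market. Second, each group divides its members among these meetings. Third, the agents at each meeting are arranged into blocks.

Each decision has a score, which measures how far it moves the agents' prospects from the benchmark. A random decision has a small expected score. We organize the decisions into \emph{teams}, and take each decision using only the score functions of the other decisions in its team. Lemma \ref{lem:hat} keeps the total score small at every profile. The teams are designed so that, apart from a small share of blocks that we dissolve, no agent's report reaches a decision that determines their own block.

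It remains to evaluate the benchmark of the path rule.

\begin{proposition}\label{prop:path}
If $\psi$ is the path rule of size $r$, then for every $n$ and every profile $P$,
\[
\beta_\psi(P)\le\frac{n^2}4+\frac{88\,n^2}{r}+(2r^2+1)\,n .
\]
\end{proposition}

The proof is in Appendix \ref{app:path}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Choose an even $r$ with $88/r\le\eps/3$. By Remark \ref{rem:path}, Theorem \ref{thm:derand} applies to the path rule of size $r$, and we use it with $\eps/3$. Proposition \ref{prop:path} gives the bound once $(2r^2+1)/n\le\eps/3$.
\end{proof}

\section{Concluding remarks}

In large markets, protecting a matching rule against coalitions at least doubles, asymptotically, the number of blocking pairs that must be tolerated in the worst case. Under individual rationality, it at least quadruples that number.

Our result concerns what is possible. The construction needs very large markets, and we make no claim about its computational efficiency. Nor do we claim that $1/4$ is the best constant. By Theorem \ref{thm:derand}, any strategy-proof and individually rational block rule with a smaller worst-case benchmark would improve it. Block rules whose benchmarks are arbitrarily small fractions of $n^2$ would show that the minimum is subquadratic. We do not know whether such rules exist.

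\appendix

\section{Proof of Proposition \ref{prop:path}}\label{app:path}

Fix $P$. For $a\in A$ and $x\in\opp(a)$, put $\alpha_{-1}(a,x)=0$ and, for $j\ge0$,
\begin{equation}\label{eq:rec}
\alpha_j(a,x)=\one[x\mathrel{P_a}a]\Big(1-\frac1n\sum_{y\in\opp(a):\ y\,P_a\,x}\alpha_{j-1}(y,a)\Big).
\end{equation}
The recursion defining availability makes sense for every sequence of agents from alternating sides, even with repetitions. By induction, $\alpha_j(a,x)\in[0,1]$ is the probability that $a$ is available to $x$ when the path continues beyond $a$ with $j$ independent uniformly drawn agents.

\subsection{Lemma \ref{lem:limit} and its proof}

\begin{lemma}\label{lem:limit}
The functions $\alpha_j$ converge to a function $\alpha$ that satisfies \eqref{eq:rec} with $\alpha$ on both sides. For $j\ge0$, the mean of $|\alpha_j-\alpha|$ over $M\times W$ is at most $4\cdot2^{-j/3}$, and the same holds over $W\times M$.
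\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:limit}}]
Let $D_j=|\alpha_j-\alpha_{j-1}|$. Then $D_0\le1$, and \eqref{eq:rec} gives
\[
D_{j+1}(a,x)\le\frac1n\sum_{y\in\opp(a):\ y\,P_a\,x}D_j(y,a).
\]
Draw $x_0,\dots,x_{j+1}$ independently and uniformly from alternating sides. Iterating the inequality shows that $\E D_j(x_1,x_0)$ is at most the probability that $x_{i+1}\mathrel{P_{x_i}}x_{i-1}$ for every $i\in[j]$. Each of these events has probability at most $1/2$, by symmetry between $x_{i-1}$ and $x_{i+1}$. The events with $i=1,4,7,\dots$ involve disjoint sets of draws and are independent. Hence $\E D_j(x_1,x_0)\le2^{-j/3}$.

There are finitely many pairs, so $\alpha_j$ converges, and the limit satisfies the recursion. The bound follows from $\sum_{i>j}2^{-i/3}\le4\cdot2^{-j/3}$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:path}}

Place $a$ in position $t$ and draw the other members of the block at random. Some member is repeated with probability at most $r^2/n$. Otherwise, $a$ prefers $x$ to their assignment only if $x$ is acceptable and no available neighbor is preferred to $x$. The two sides of the path are independent, so this last event has probability $\alpha_{t-1}(a,x)\alpha_{r-t}(a,x)$. Thus
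\[
p(a,x)\le\frac2r\sum_t\alpha_{t-1}(a,x)\,\alpha_{r-t}(a,x)+\frac{r^2}n,
\]
where $t$ runs over the positions of $a$'s side. By Lemma \ref{lem:limit}, the mean of $\max\{p-\alpha^2,0\}$ over $M\times W$, or over $W\times M$, is at most
\[
\frac2r\cdot\frac{8}{1-2^{-2/3}}+\frac{r^2}n\le\frac{44}r+\frac{r^2}n .
\]
Since $p$ and $\alpha$ take values in $[0,1]$,
\begin{equation}\label{eq:tolimit}
\beta_\psi(P)\le\sum_{m,w}\alpha(m,w)^2\alpha(w,m)^2+\frac{88n^2}r+2r^2n .
\end{equation}
The inequality $u^2v^2\le(u^3v+uv^3)/2$, valid for $u,v\ge0$, gives
\begin{equation}\label{eq:amgm}
\sum_{m,w}\alpha(m,w)^2\alpha(w,m)^2\le\frac12\sum_{a\in A}\ \sum_{x\in\opp(a)}\alpha(a,x)^3\alpha(x,a).
\end{equation}

Fix $a$, and list the agents acceptable to $a$ as $x_1,x_2,\dots$ from best to worst. Put $F_i=\frac1n\sum_{j\le i}\alpha(x_j,a)\in[0,1]$. By the recursion, $\alpha(a,x_i)=1-F_{i-1}$, and $\alpha(a,x)=0$ for unacceptable $x$. The inner sum in \eqref{eq:amgm} therefore equals
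\[
n\sum_i(1-F_{i-1})^3(F_i-F_{i-1})\le n\Big(\int_0^1(1-u)^3\,du+\frac1n\Big)=\frac n4+1 .
\]
Here we used that a left Riemann sum of a decreasing $[0,1]$-valued function, with mesh at most $1/n$, exceeds the integral by at most $1/n$. So \eqref{eq:amgm} is at most $n^2/4+n$, and \eqref{eq:tolimit} completes the proof.\qed

\section{Proof of Theorem \ref{thm:derand}}\label{app:derand}

We prove four lemmas, construct the rule, and then verify its properties.

\subsection{Lemmas \ref{lem:binary} and \ref{lem:hat} and their proofs}

We use the symmetric Lov\'asz local lemma \citep[Chapter 5]{as}: if each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $D$ of the others, and if $e\rho(D+1)\le1$, then with positive probability none of them occurs.

\begin{lemma}\label{lem:binary}
For every $\eta\in(0,1)$ there are an integer $R=O(\eta^{-3})$ and maps $\sigma_i:[-1,1]^{R-1}\to\{-1,1\}$, $i\in[R]$, such that $\sum_i\sigma_i(x_{-i})\,x_i\le\eta R$ for all $x\in[-1,1]^R$.
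\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:binary}}]
Take a grid $X\subseteq[-1,1]$ of at most $4/\eta$ points such that every point of $[-1,1]$ is within $\eta/2$ of $X$. Choose the signs $\sigma_i(z)$, for $i\in[R]$ and $z\in X^{R-1}$, independently and uniformly. For $x\in X^R$, Hoeffding's inequality shows that the event $\sum_i\sigma_i(x_{-i})x_i>\eta R/2$ has probability at most $\exp(-\eta^2R/8)$. This event shares a sign with the event for another point only if the two points differ in one coordinate, and there are at most $4R/\eta$ such points. The local lemma applies with $R=\lceil C\eta^{-3}\rceil$ for a large absolute constant $C$. Fix signs that avoid all the events, and extend the maps by rounding each argument to $X$. Rounding adds at most $\eta R/2$ to the sum.
\end{proof}

In the next lemma, each player has a finite nonempty set of options and a \emph{score function} from that set to $[0,1]$. We write $\bar f$ for the mean of a score function $f$.

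\begin{lemma}\label{lem:hat}
For every $\eps\in(0,1)$ and $q\ge2$ there is an integer $h=h(q,\eps)$ with the following property. Suppose each of $N$ players has at most $q$ options. Then there are maps that give each player $i$ an option $o_i$, as a function of the other players' score functions only, such that
\[
\sum_{i=1}^Nf_i(o_i)\le\sum_{i=1}^N\bar f_i+\eps\max\{N,h\}\qquad\text{for all }f_1,\dots,f_N.
\]
For fixed $\eps$, we have $h(q,\eps)=O((\log q)^{17})$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:hat}}]
Let $L=\lceil\log_2(4q/\eps)\rceil$. Map $\{0,1\}^L$ onto each option set so that the fiber sizes differ by at most one. This changes each mean score by at most $q2^{-L}\le\eps/4$, and we may regard the options as strings of $L$ bits. Take $R$ from Lemma \ref{lem:binary} with $\eta=\eps/(4L)$, and put $T=LR^2+1$ and $h=RT^2$. For fixed $\eps$, we have $h=O(L^{17})$.

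First let $N=h$, and name the players by the triples $(j,y,z)\in[R]\times\Z_T^2$. We call $j$ the player's \emph{speed}. At time $t\in[L]$, this player stands at the point
\[
(y+tj,\ z+tj^2)\in\Z_T^2 .
\]
At each time, exactly $R$ players meet at each point, one of each speed.

Each player receives one bit at each time. The \emph{value} of player $i$ is the mean of $f_i$ over the strings that begin with the bits received so far. The next bit changes this value by $x_i$ or by $-x_i$, where $x_i\in[-1,1]$ is determined by $f_i$ and the earlier bits of $i$. The $R$ players at each point choose their signs by Lemma \ref{lem:binary}. The total value rises by at most $\eta h$ at each time, and thus by at most $\eps h/4$ overall. Including the initial approximation, $\sum_if_i(o_i)\le\sum_i\bar f_i+\eps h/2$.

We now check that no bit of a player $i$ depends on $f_i$. The bit of a player at time $t$ is a function of the score functions and earlier bits of the other players at the same point. By induction on time, a bit of $i$ can depend on $f_i$ only if there are players $i=i_0,i_1,\dots,i_l=i$ and times $t_1<\dots<t_l$ such that $i_{v-1}$ and $i_v$ are different and meet at time $t_v$, for every $v\in[l]$. Necessarily $l\ge2$. Let $j$ be the speed of $i$, and $j_v$ that of $i_v$. Following $i_v$ from time $t_v$ to time $t_{v+1}$, for $v=1,\dots,l-1$, we start and end at the location of $i$. Hence
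\[
\sum_{v=1}^{l-1}(t_{v+1}-t_v)\,\big(j_v-j,\ j_v^2-j^2\big)=(0,0)\quad\text{in }\Z_T^2 .
\]
Subtracting $2j$ times the first coordinate from the second gives
\[
\sum_{v=1}^{l-1}(t_{v+1}-t_v)(j_v-j)^2\equiv0\pmod T .
\]
Two different players who meet have different speeds, so $j_1\ne j$. The sum therefore lies between $1$ and $LR^2<T$, a contradiction.

For general $N$, add fewer than $h$ players with zero scores and divide the players into sets of size $h$. The total excess is at most $\eps(N+h)/2\le\eps\max\{N,h\}$.
\end{proof}

\subsection{Lemma \ref{lem:cells} and its proof}

The next lemma provides the teams for the first step of the construction.

\begin{lemma}\label{lem:cells}
Let $\eps\in(0,1)$, $\ell\ge1$, $H=2^\ell$, $\nu=\lceil r^4H^2/\eps\rceil$, and $I=\Z_\nu^{r\ell}$. There is a set of \emph{cells}, partitioned into teams of size $H$, in which each cell $c$ has \emph{indices} $c_1,\dots,c_r\in I$, such that the following hold.
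\begin{enumerate}[(a)]
\item Every tuple in $I^r$ is the tuple of indices of exactly $H$ cells.
\item Say that $i,i'\in I$, possibly equal, \emph{clash} if $i$ is an index of some cell and $i'$ is an index of a different cell in the same team. Call $c$ \emph{usable} if its indices are distinct and $c_t$ and $c_{t'}$ do not clash for any $t,t'\in[r]$, including $t=t'$. At most a fraction $2\eps$ of the cells are not usable.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:cells}}]
Let $J=[\ell]\times[r]\times[r]$. For $\gamma\in\{0,\dots,H-1\}$ with binary digits $\gamma_1,\dots,\gamma_\ell$, and for $t\in[r]$, put
\[
J_{\gamma,t}=\{(j,u,v)\in J:\ \gamma_j=0\text{ and }u=t,\ \text{ or }\ \gamma_j=1\text{ and }v=t\}.
\]
For each $\gamma$, these $r$ sets partition $J$, and each has size $r\ell$. If $\gamma\ne\gamma'$, then $J_{\gamma,t}$ meets $J_{\gamma',t'}$ for all $t,t'$. Indeed, if $\gamma_j\ne\gamma'_j$, then $(j,t,t')$ or $(j,t',t)$ lies in both.

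The cells are the pairs $(\gamma,y)$ with $y\in\Z_\nu^J$, and the cells with the same $y$ form a team. To obtain the $t$-th index of $(\gamma,y)$, list the coordinates of $y$ in $J_{\gamma,t}$ in a fixed order and add $\gamma$ to each. For each $\gamma$, this is a bijection from $\Z_\nu^J$ to $I^r$, which proves (a).

Suppose $i$ is the $t$-th index of $(\gamma,y)$ and $i'$ is the $t'$-th index of $(\gamma',y)$, with $\gamma\ne\gamma'$. A common element of $J_{\gamma,t}$ and $J_{\gamma',t'}$ yields an equation
\[
i_j-\gamma=i'_{j'}-\gamma'\quad\text{in }\Z_\nu,
\]
where $j$ and $j'$ depend only on $(\gamma,\gamma',t,t')$. For independent uniform $i$ and $i'$, it holds with probability $1/\nu$. For uniform $i=i'$, it holds with probability $1/\nu$ if $j\ne j'$, and never if $j=j'$, since $\nu>H$. There are at most $H^2r^2$ such equations. By (a), the indices of a uniform cell are independent and uniform. So the cell has a clash with probability at most $r^4H^2/\nu\le\eps$, and a repeated index with probability at most $r^2/\nu\le\eps$.
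\end{proof}

\subsection{Lemma \ref{lem:sums} and its proof}

\begin{lemma}\label{lem:sums}
Let $\delta_1,\dots,\delta_N$ be random variables in $[-1,1]$ with $|\E\,\delta_i\delta_j|\le\kappa/N$ for $i\ne j$. Then $\E\max_{l\le N}\big|\sum_{i\le l}\delta_i\big|=O(N^{2/3})$, with a constant that depends only on $\kappa$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sums}}]
Let $u=\lceil N^{2/3}\rceil$. Cut $[N]$ into at most $N^{1/3}$ intervals of length $u$ and a shorter remainder. The sum over one interval has second moment at most $(1+\kappa)u$. Every partial sum consists of whole intervals and fewer than $u$ further terms. So the expected maximum is at most $u+N^{1/3}\sqrt{(1+\kappa)u}$.
\end{proof}

\subsection{Construction of the rule}

Fix $\psi$, of size $r$, and $\eps\in(0,1)$. Asymptotic notation refers to $n\to\infty$ with $r$ and $\eps$ fixed, and all estimates are uniform in the profile. We will obtain an error of $(6r+18)\eps n^2+o(n^2)$, which suffices because $\eps$ is arbitrary.

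\paragraph{Parameters.}
Let $d=\lceil\eps^{-2}\rceil$, and let $H=2^\ell$ be the least power of two that is at least $h(n^{rd},\eps)$. Take the cells from Lemma \ref{lem:cells}, and put
\[
G=|I|,\qquad \Lambda=\frac r2\,HG^{r-1}d,\qquad b=\Lambda^{2r},\qquad h_2=h((\Lambda b)!,\eps),\qquad h_3=h((b!)^r,\eps).
\]
By Lemma \ref{lem:hat}, $\ell=O(\log\log n)$, and so $\log G=O((\log\log n)^2)$. Hence $G$, $\Lambda$, $b$, $h_2$, and $h_3$ are all $n^{o(1)}$, while $\Lambda\to\infty$. Let $s$ be the largest multiple of $h_3$ with $Gs\Lambda b\le n$. Then $s=n^{1-o(1)}$.

Set aside $n-Gs\Lambda b=n^{o(1)}$ fixed agents on each side and always leave them unmatched. They belong to $o(n^2)$ pairs, and removing them changes each remaining $p(a,x)$ by $o(1)$. We may therefore assume that $n=Gs\Lambda b$.

Divide each side, once and for all, into $G$ \emph{classes} indexed by $I$. Divide each class into $s$ \emph{groups} of size $\Lambda b$, numbered by $\Z_s$. For a cell $c$, let $K_t(c)$ be the class with index $c_t$ on the side of position $t$. We say that $c$ \emph{contains} these $r$ classes.

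\paragraph{Notation.}
For sets $S_1,\dots,S_r$ on the appropriate sides, $a\in S_t$, and $x\in\opp(a)$, let
\[
\pi_t(a,x;S_1,\dots,S_r)
\]
be the mean of $e_t(\ba,x)$ over the blocks $\ba\in S_1\times\dots\times S_r$ with $a_t=a$.

Let $\delta$ be a real function of the pairs $(a,x)$ with $x\in\opp(a)$. For $S\subseteq\opp(x)$, put
\[
\|\delta\|_{S,x}=\max_U\Big|\sum_{a\in U}\delta(a,x)\Big|,\qquad\qquad \|\delta\|=\sum_{x\in A}\|\delta\|_{\opp(x),x},
\]
where $U$ ranges over the initial segments of $S$ under $P_x$. The quantity $\|\delta\|_{S,x}$ is subadditive in $\delta$, and also over partitions of $S$. Moreover, $\|\delta\|\le\sum_{a,x}|\delta(a,x)|$.

\paragraph{Step 1: Cells choose offsets.}
An option of a cell $c$ is a list of \emph{offsets} $z^1,\dots,z^d\in\Z_s^r$. It creates one \emph{frame} $(c,u,v)$ for each $u\in[d]$ and $v\in\Z_s$. Position $t$ of this frame holds the group numbered $v+z^u_t$ in the class $K_t(c)$.

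A \emph{seat} of a class $K$ is a triple $\sigma=(c,t,u)$ with $K_t(c)=K$ and $u\in[d]$. By Lemma \ref{lem:cells}(a), each class has $\Lambda$ seats. For each group $g\subseteq K$ and each such seat, exactly one frame $(c,u,v)$ holds $g$ in position $t$. If $g_1,\dots,g_r$ are the groups of that frame, put
\[
\pi_\sigma(a,x)=\pi_t(a,x;g_1,\dots,g_r)\qquad\text{for }a\in g.
\]
The score of an option of $c$ is the mean, over $t\in[r]$, $a\in K_t(c)$, and $x\in\opp(a)$, of
\begin{equation}\label{eq:score1}
\Big|\frac1d\sum_{u=1}^d\pi_{(c,t,u)}(a,x)-\pi_t\big(a,x;K_1(c),\dots,K_r(c)\big)\Big| .
\end{equation}
This score function depends only on the reports in the classes that $c$ contains. Each team of cells chooses its offsets by Lemma \ref{lem:hat}.

Let $p_1(a,x)$ be the mean of $\pi_\sigma(a,x)$ over the seats $\sigma$ of $a$'s class.

\paragraph{Teams for the later steps.}
Cut $\Z_s$ into fixed intervals of length $h_3$. A \emph{cluster} consists of the frames $(c,u,v)$ with the same $c$ and $u$, and with $v$ in one interval. For a group $g$, let $N(g)$ be the union of all groups that appear in a common cluster with $g$, including $g$ itself.

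Put $\Gamma=\Lambda rh_3=n^{o(1)}$. Each $N(g)$ is a union of at most $\Gamma$ groups, and $g'\subseteq N(g)$ if and only if $g\subseteq N(g')$. So $N(g)$ meets $N(g')$ for at most $\Gamma^2$ groups $g'$, counting $g$ itself. Within each class, color the groups greedily, in numerical order, with $\Gamma^2$ colors, so that groups of the same color have disjoint sets $N(g)$. Cut the groups of each color, again in numerical order, into teams of size $h_2$ and at most one smaller team. For large $n$, each class has at most $s/h_2+\Gamma^2\le2s/h_2$ teams.

Let $X_g$ be the set of agents on the side opposite to $g$ who lie in no $N(g')$ with $g'$ in the team of $g$. It omits only $n^{o(1)}$ agents of that side. For the groups of a class $K$, the teams and the sets $N(g)$ and $X_g$ are determined by the offsets of the cells that contain $K$.

\paragraph{Step 2: Groups choose splits.}
An option of a group $g$ is a \emph{split}: a partition of $g$ into $\Lambda$ \emph{parts} of size $b$, one for each seat of its class. Let $p_2(a,x)=\pi_\sigma(a,x)$, where $\sigma$ is the seat of the part containing $a$.

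The score of a split has two components. The first is
\[
f'_g=\frac1{n\Lambda b}\sum_{x\in X_g}\|p_2-p_1\|_{g,x}\ \in[0,1].
\]
For the second, take a seat $\sigma=(c,t,u)$, its part $S\subseteq g$, and the corresponding frame. Take a position $t_0\ne t$, an agent $a_{t'}$ from the group in each position $t'\ne t$ of the frame, and an agent $x\in\opp(a_{t_0})$. Put
\begin{equation}\label{eq:Delta}
\Delta=\Big|\frac1{|S|}\sum_{a_t\in S}e_{t_0}(\ba,x)-\frac1{|g|}\sum_{a_t\in g}e_{t_0}(\ba,x)\Big| .
\end{equation}
Let $f''_g$ be the mean of $\Delta$ over $\sigma$, $t_0$, the agents $a_{t'}$, and $x$. The score of the split is
\[
f_g=\min\{1,\ f'_g+\Lambda^{r-1}f''_g\}.
\]
Given the offsets of the cells that contain the class of $g$, this score function depends only on the reports in $N(g)\cup X_g$. Each team of groups chooses its splits by Lemma \ref{lem:hat}.

Each frame now has a part $S_t$ in each position $t$, and all these parts together partition $A$. For $a\in S_t$, let $p_3(a,x)=\pi_t(a,x;S_1,\dots,S_r)$.

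\paragraph{Step 3: Frames choose arrangements.}
An option of a frame $F$ is an \emph{arrangement}: a permutation of each of its $r$ parts, whose members are initially listed by name. The $j$-th agents of the $r$ parts form a block, for each $j\in[b]$. If $a$ is in position $t$ of the block $\ba$, let $p_4(a,x)=e_t(\ba,x)$.

Let $Y_F$ be the set of agents whose group does not appear in the cluster of $F$. It omits only $n^{o(1)}$ agents. The score of an arrangement is
\[
\frac1{rbn}\sum_{t=1}^r\ \sum_{x}\|p_4-p_3\|_{S_t,x},
\]
where $x$ runs over the members of $Y_F$ on the side opposite to $S_t$. Given the parts of $F$, this score function depends only on the reports in these parts and in $Y_F$. The frames of each cluster form a team and choose their arrangements by Lemma \ref{lem:hat}.

\paragraph{The outcome.}
The blocks partition $A$. The rule $\varphi$ applies $\psi$ to each block that comes from a usable cell, and leaves all other agents unmatched.

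\subsection{Completion of the proof of Theorem \ref{thm:derand}}

\begin{claim}\label{cl:sp}
The rule $\varphi$ is individually rational and strategy-proof.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sp}]
Individual rationality is inherited from $\psi$. Suppose that, at some profile, agent $a$ belongs to a block of a frame $F$ of a usable cell $c$. We show that a change in $a$'s report leaves this block unchanged.
\begin{enumerate}[(i)]
\item Let $c'$ be any cell that contains a class of $c$. Since $c$ is usable, no other cell in the team of $c'$ contains the class of $a$. The score functions of those cells are unchanged, and hence so are the offsets of $c'$.

\item By (i), the frames of $c$ are unchanged. So are the teams and the sets $N(g)$ and $X_g$, for all groups $g$ in the classes of $c$.

\item Let $g$ be a group that appears in the cluster of $F$, so that $a\in N(g)$. Let $g'$ be another group in the team of $g$. Both $N(g')$ and $X_{g'}$ are disjoint from $N(g)$, so neither contains $a$. By (i), the score function of $g'$ is unchanged. Hence the split of $g$ is unchanged, and so are the parts of all frames in the cluster of $F$.

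\item Let $F'$ be another frame in this cluster. The classes of $c$ are distinct, so $F$ and $F'$ share no group. Thus $a$ lies neither in a part of $F'$ nor in $Y_{F'}$. By (iii), the score function of $F'$ is unchanged. Hence the arrangement of $F$ is unchanged.
\end{enumerate}
Now fix the reports of the other agents. Either $a$ is in the same block of a usable cell for all of their own reports, or $a$ is never in such a block. In the first case, $a$ cannot gain because $\psi$ is strategy-proof. In the second, $a$ is always unmatched.
\end{proof}

We fix a profile $P$ and bound the error introduced by each step.

\begin{claim}\label{cl:one}
$\|p_1-p\|\le4\eps n^2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:one}]
Draw the offsets of a cell uniformly, and fix $t$, $a$, and $x$. In the frame for the seat $(c,t,u)$, the groups in the positions other than $t$ are independent and uniform in their classes. The $d$ terms $\pi_{(c,t,u)}(a,x)$ in \eqref{eq:score1} are therefore independent, lie in $[0,1]$, and have the subtracted term as their mean. So the mean score is at most $d^{-1/2}\le\eps$. Each team has $H\ge h(n^{rd},\eps)$ cells, so by Lemma \ref{lem:hat} the chosen offsets have average score at most $2\eps$.

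By Lemma \ref{lem:cells}(a), $p(a,x)$ is the mean of $\pi_t(a,x;K_1(c),\dots,K_r(c))$ over the pairs $(c,t)$ with $a\in K_t(c)$. Hence $\sum_{a,x}|p_1-p|\le2n^2\cdot2\eps$.
\end{proof}

\begin{claim}\label{cl:two}
$\|p_2-p_1\|\le6\eps n^2+o(n^2)$, and $\|p_3-p_2\|\le6r\eps n^2$ for large $n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:two}]
Draw the split of a group $g$ uniformly, and fix $x$. For $a\in g$, put $\delta_a(\sigma)=\pi_\sigma(a,x)-p_1(a,x)$, so that $\sum_\sigma\delta_a(\sigma)=0$. Two different agents $a$ and $a'$ receive the seats $\sigma$ and $\sigma'$ with probability $(b-\one[\sigma=\sigma'])/(\Lambda(\Lambda b-1))$. Consequently,
\[
\big|\E\,[(p_2-p_1)(a,x)\,(p_2-p_1)(a',x)]\big|
=\frac{\big|\sum_\sigma\delta_a(\sigma)\delta_{a'}(\sigma)\big|}{\Lambda(\Lambda b-1)}\le\frac2{\Lambda b}.
\]
Lemma \ref{lem:sums}, applied to the members of $g$ in the order $P_x$, gives $\E f'_g=o(1)$.

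Each part is a uniform sample of size $b$ from $g$, drawn without replacement. So \eqref{eq:Delta} has expectation at most $b^{-1/2}=\Lambda^{-r}$, and $\E[\Lambda^{r-1}f''_g]\le1/\Lambda$. Thus the mean of $f_g$ is at most $\eps$ for large $n$.

By Lemma \ref{lem:hat}, the chosen splits in a class have total score at most $\eps s+\eps h_2\cdot2s/h_2=3\eps s$. Summing over the $2G$ classes,
\begin{equation}\label{eq:total}
n\Lambda b\sum_gf_g\le6\eps n^2 .
\end{equation}
We have $f'_g\le f_g$, and each agent $x$ omitted from $X_g$ contributes at most $|g|$ to $\|p_2-p_1\|_{g,x}$. Subadditivity over the groups and \eqref{eq:total} give the first bound.

For the second bound, fix a frame and a position $t_0$. We pass from $p_2$ to $p_3$, for the agents of the part $S_{t_0}$, by replacing the group in each position $t\ne t_0$ with its part, one position at a time. Consider the replacement in position $t$, where the group is $g$ and the seat is $\sigma$. Let $\bar\Delta(g,\sigma,t_0)$ be the mean of \eqref{eq:Delta} over the agents $a_{t'}$ and $x$.

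The absolute change caused by this replacement, averaged over $a\in S_{t_0}$ and $x\in\opp(a)$, is at most a mean of \eqref{eq:Delta} in which some of the $r-1$ agents $a_{t'}$ are restricted to parts. A part is a fraction $1/\Lambda$ of its group, and $0\le\Delta\le1$. The average change is therefore at most $\min\{1,\Lambda^{r-1}\bar\Delta(g,\sigma,t_0)\}$. Pairs consisting of a frame and a position $t$ correspond one-to-one to pairs $(g,\sigma)$. Hence
\begin{align*}
\sum_{a,x}|p_3-p_2|
&\le bn\sum_g\sum_\sigma\sum_{t_0}\min\{1,\Lambda^{r-1}\bar\Delta(g,\sigma,t_0)\}\\
&\le(r-1)\,n\Lambda b\sum_g\min\{1,\Lambda^{r-1}f''_g\}\ \le\ 6r\eps n^2 .
\end{align*}
The second inequality uses concavity of $\min\{1,\cdot\}$, and the third uses \eqref{eq:total}.
\end{proof}

\begin{claim}\label{cl:three}
$\|p_4-p_3\|\le4\eps n^2+o(n^2)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:three}]
Draw the arrangement of a frame uniformly. Then $\E p_4(a,x)=p_3(a,x)$. Let $a$ and $a'$ be different agents in the same part. In each other position, their blocks receive a uniform pair of different agents, independently across positions. The joint law of the two blocks is thus within total variation distance $r/b$ of the product of its marginals. So the covariance of $p_4(a,x)$ and $p_4(a',x)$ is at most $r/b$ in absolute value.

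By Lemma \ref{lem:sums}, the mean score is $O(b^{-1/3})$, which is at most $\eps$ for large $n$. Each cluster has $h_3$ frames, so by Lemma \ref{lem:hat} the chosen arrangements have average score at most $2\eps$. There are $2n/(rb)$ frames. Subadditivity over the parts gives $\|p_4-p_3\|\le4\eps n^2+o(n^2)$, where the last term accounts for the agents omitted from the sets $Y_F$.
\end{proof}

Finally, let $p_5(a,x)=\one[x\mathrel{P_a}\varphi_a(P)]$. The blocks of every cell contain the same number of agents. By Lemma \ref{lem:cells}(b), at most $4\eps n$ agents are in blocks of cells that are not usable. For all other agents, $p_5$ agrees with $p_4$. Hence $\|p_5-p_4\|\le4\eps n^2$, and Claims \ref{cl:one}--\ref{cl:three} give
\begin{equation}\label{eq:final}
\|p_5-p\|\le(6r+18)\eps n^2+o(n^2).
\end{equation}
Since $\beta(P,\varphi(P))=\sum_{m,w}p_5(m,w)\,p_5(w,m)$, we have
\[
\beta(P,\varphi(P))-\beta_\psi(P)
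=\sum_{w}\sum_m(p_5-p)(m,w)\,p_5(w,m)+\sum_m\sum_w(p_5-p)(w,m)\,p(m,w).
\]
For fixed $w$, the function $p_5(w,\cdot)$ is the indicator of an initial segment of $M$ under $P_w$. For fixed $m$, the function $p(m,\cdot)$ is an average of indicators of initial segments of $W$ under $P_m$. The right-hand side is therefore at most $\|p_5-p\|$. Together with \eqref{eq:final} and Claim \ref{cl:sp}, this proves Theorem \ref{thm:derand}.\qed

\begin{thebibliography}{99}

\bibitem[Abraham et al.(2006)]{abm}
D.~J. Abraham, P.~Bir\'o, and D.~F. Manlove.
``Almost stable'' matchings in the roommates problem.
In \emph{Approximation and Online Algorithms (WAOA 2005)}, pages 1--14. Springer, 2006.

\bibitem[Aggarwal et al.(2011)]{aggarwal}
G.~Aggarwal, A.~Fiat, A.~V. Goldberg, J.~D. Hartline, N.~Immorlica, and M.~Sudan.
Derandomization of auctions.
\emph{Games and Economic Behavior}, 72(1):1--11, 2011.

\bibitem[Alcalde and Barber\`a(1994)]{ab}
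J.~Alcalde and S.~Barber\`a.
Top dominance and the possibility of strategy-proof stable solutions to matching problems.
\emph{Economic Theory}, 4(3):417--435, 1994.

\bibitem[Allman et al.(2025)]{aasy}
M.~Allman, I.~Ashlagi, A.~Saberi, and S.~H. Yu.
From signaling to interviews in random matching markets.
arXiv:2501.14159, 2025.

\bibitem[Alon and Spencer(2016)]{as}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}, fourth edition. Wiley, 2016.

\bibitem[Behrend(1946)]{behrend}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proceedings of the National Academy of Sciences}, 32(12):331--332, 1946.

\bibitem[Ben-Zwi et al.(2015)]{bnw}
O.~Ben-Zwi, I.~Newman, and G.~Wolfovitz.
Hats, auctions and derandomization.
\emph{Random Structures and Algorithms}, 46(3):478--493, 2015.

\bibitem[Eriksson and H\"aggstr\"om(2008)]{eh}
K.~Eriksson and O.~H\"aggstr\"om.
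Instability of matchings in decentralized markets with various preference structures.
\emph{International Journal of Game Theory}, 36:409--420, 2008.

\bibitem[Gale and Shapley(1962)]{gs}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[Gargano et al.(1992)]{gkv}
L.~Gargano, J.~K\"orner, and U.~Vaccaro.
Qualitative independence and Sperner problems for directed graphs.
\emph{Journal of Combinatorial Theory, Series A}, 61(2):173--192, 1992.

\bibitem[Immorlica and Mahdian(2005)]{im}
N.~Immorlica and M.~Mahdian.
Marriage, honesty, and stability.
In \emph{Proceedings of the 16th ACM--SIAM Symposium on Discrete Algorithms}, pages 53--62, 2005.

\bibitem[Kojima and Pathak(2009)]{kp}
F.~Kojima and P.~A. Pathak.
Incentives and stability in large two-sided matching markets.
\emph{American Economic Review}, 99(3):608--627, 2009.

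\bibitem[Kuwahara and Sugano(2026)]{ks}
K.~Kuwahara and T.~Sugano.
The limits of stability under group strategy-proofness.
arXiv:2612.04968, 2026.

\bibitem[P\'apai(2004)]{papai}
S.~P\'apai.
Unique stability in simple coalition formation games.
\emph{Games and Economic Behavior}, 48(2):337--354, 2004.

\bibitem[Roth(1982)]{roth}
A.~E. Roth.
The economics of matching: Stability and incentives.
\emph{Mathematics of Operations Research}, 7(4):617--628, 1982.

\end{thebibliography}

\end{document}
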